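# Thermal response of the critical spherical model with a conserved order-parameter: complex ageing exponents and the limits of local scale-invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The kinetic spherical model with a conserved order-parameter, quenched to its critical point in $2<d<4$ dimensions, is solved for magnetic and for thermal perturbations. A comparison principle for the spherical constraint proves the known scaling forms of the order-parameter for every bounded initial structure factor. Their universal amplitude is the unique positive root of an equation in Weber functions. The two-time response of the energy to a change of temperature is then obtained in closed form. Its decay is governed by a new non-equilibrium exponent, which is real near $d=4$ and complex for $2<d\le3$. In three dimensions the scaling function therefore changes sign infinitely often. Local scale-invariance, which describes the order-parameter exactly, fails for this response in all dimensions $2<d<4$.

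## 1. Introduction

After a quench from a disordered state onto a critical point, fluctuations equilibrate only up to a length $L(t)\sim t^{1/z}$, and the system ages. When both times and their difference are large, the autoresponse and autocorrelation of the order-parameter behave as

$$R(t,s)=s^{-1-a}f_R(t/s),\qquad C(t,s)=s^{-b}f_C(t/s),\qquad f_{R,C}(y)\sim y^{-\lambda_{R,C}/z}\quad(y\to\infty).\tag{1.1}$$

Without conservation laws, $\lambda_{R,C}$ contain an independent initial-slip exponent $\theta$. For a conserved order-parameter (model B) one has $\theta=0$, and the known ageing exponents follow from the static ones [2, 3]. Local scale-invariance (LSI) aims at predicting the scaling functions themselves [4, 5]; see [6] for its recent development.

The conserved spherical model is the standard solvable example. Its self-similar regime at $T=T_c$, with $z=4$, was found by self-consistency arguments in [7, 8, 9]. Sire [10] calculated the two-time correlator. Baumann and Henkel [1] added the response and showed that both functions agree with LSI. They pointed out that this test relied on the linearity of the deterministic equation, and asked how far LSI extends beyond that situation.

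The same model can answer this question. A change of temperature modifies the Lagrange multiplier, and so probes the non-linearity contained in the spherical constraint. For non-conserved dynamics, the energy was studied by Calabrese and Gambassi [11], who expressed its ageing through $\theta$ and equilibrium exponents. Annibale and Sollich [12] treated it in the spherical model by expanding the constraint around its mean. We follow that idea, but their solution uses a linear equation for the exponentiated multiplier, which has no counterpart under a conservation law. We know of no earlier calculation in the conserved case.

We shall show that the response of the energy to a uniform change of temperature has the scaling limit

$$R_E(t,s)=s^{d/4-2}f_E(t/s),\qquad f_E(y)=-\kappa\int_{1-i\infty}^{1+i\infty}\frac{d\gamma}{2\pi i}\,\frac{\gamma\,y^{\gamma-1}}{\Lambda(\gamma)},\tag{1.2}$$

where $\kappa>0$ and $\Lambda$ is the explicit combination (3.10) of Weber functions. The decay of $f_E$ is set by the non-vanishing zero $\gamma_1$ of $\Lambda$ with the largest real part. Three consequences follow.

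1. For $2<d\le3$, $\gamma_1$ is not real, and $f_E(y)$ changes sign infinitely often as $y\to\infty$.
2. For small $\varepsilon=4-d$, $\gamma_1$ is real and $\gamma_1=-1-\frac{\varepsilon}{4}-\frac{3\pi-2}{32}\varepsilon^2+O(\varepsilon^3)$.
3. For no $d\in(2,4)$ does $f_E$ have the form required by LSI.

No scaling ansatz is made. In section 2 we prove convergence to the self-similar regime and recover the results of [1]. Section 3 contains the derivation of (1.2). In section 4 we analyse the scaling function and compare with LSI, and we conclude in section 5. Appendix A evaluates the integral behind both closed forms. The zeros of $\Lambda$ are studied in appendix B for $d\le3$ and in appendix C near $d=4$.

## 2. The spherical model with a conserved order-parameter

We use the model of [1], with the mean spherical constraint $\langle S^2\rangle=1$, and allow the bath temperature to depend on time. In Fourier space,

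$$\partial_t\widehat S=-\omega(\mathbf k)\Big[\big(\omega(\mathbf k)-\mathfrak z(t)\big)\widehat S-\widehat h\Big]+\widehat\eta ,\tag{2.1}$$

where $\mathfrak z$ is the Lagrange multiplier, $h$ is a magnetic field, and the Gaussian white noise has strength $2T(t)\omega(\mathbf k)$. For $d=3$ we may take the lattice dispersion $\omega=2\sum_j(1-\cos k_j)$. For general $d$ we take $\omega=k^2$ with a cut-off. Throughout,

$$p=\frac d2-1\in(0,1),\qquad \mu=\frac d4=\frac{p+1}{2}\in\Big(\frac12,1\Big).$$

In both cases $x=\omega(\mathbf k)$ has a normalised density $\nu(x)$ on a bounded interval $[0,x_m]$. It satisfies $\nu(x)\lesssim x^p$, and $\nu(x)\simeq c\,x^p$ as $x\to0$, with $c^{-1}=(4\pi)^{d/2}\Gamma(d/2)$. Here $\lesssim$ denotes an inequality up to a constant factor. We abbreviate $\int\nu\,\cdots=\int_0^{x_m}dx\,\nu(x)\cdots$. The critical temperature is given by $T_c\int\nu/x=1$.

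The initial state is translation-invariant and has zero magnetisation. Its structure factor $C_0\ge0$ is only assumed to be bounded. The completely disordered state has $C_0=1$.

### 2.1 The Lagrange multiplier

For $h=0$, the structure factor, averaged over the shell $\omega=x$, obeys

$$\partial_t\widehat C=2x\big[T-(x-\mathfrak z)\widehat C\big],\qquad \int\nu\,\widehat C=1 .\tag{2.2}$$

The constraint is preserved if and only if

$$\mathfrak z=\frac{\int\nu\,x^2\widehat C-T\int\nu\,x}{\int\nu\,x\widehat C}.$$

This makes (2.2) a smooth differential equation in the space of bounded functions of $x$. Since $\widehat C\ge0$, we have $\mathfrak z\le x_m$, so $\widehat C$ stays bounded on finite time intervals. Together with $\int\nu\,\widehat C=1$, this keeps the denominator away from zero. Hence there is a unique global solution, and it depends smoothly on parameters in $T(t)$.

Define

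$$\rho(t)=\int_0^t du\,\mathfrak z(u),\qquad E(t,u)=\exp\Big(-2x^2(t-u)+2x\big[\rho(t)-\rho(u)\big]\Big).$$

Integrating (2.2) gives

$$\widehat C(t,x)=C_0E(t,0)+2x\int_0^tdu\,T(u)E(t,u).\tag{2.3}$$

The constraint thus reads $\Phi_t[\rho]=1$, where $\Phi_t[\rho]$ denotes the integral of the right-hand side of (2.3) against $\nu$. From now on the unperturbed temperature is $T_c$.

The functional $\Phi_t$ is increasing in each increment $\rho(t)-\rho(u)$. This yields a comparison principle, of the kind familiar for fractional time-derivatives [13]:

*If $\widetilde\rho$ is continuous and $\Phi_t[\widetilde\rho]>1$ for all $t>t_0$, then $\rho-\widetilde\rho\le\max_{[0,t_0]}(\rho-\widetilde\rho)$ at all times. If instead $\Phi_t[\widetilde\rho]<1$ for all $t>t_0$, then $\rho-\widetilde\rho\ge\min_{[0,t_0]}(\rho-\widetilde\rho)$.*

Indeed, if the first assertion failed, there would be a $t>t_0$ at which $\rho-\widetilde\rho$ attains its maximum over $[0,t]$. Then $\rho(t)-\rho(u)\ge\widetilde\rho(t)-\widetilde\rho(u)$ for all $u\le t$. This gives $\Phi_t[\rho]\ge\Phi_t[\widetilde\rho]>1$, a contradiction. The second assertion is proved in the same way.

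We apply this to $\widetilde\rho=g\sqrt t$, with $g\ge0$ arbitrary for the moment. Let

$$Q(w)=gw-\frac{w^2}{2},\qquad A(\alpha,g)=\int_0^\infty dw\,w^{\alpha-1}e^{Q(w)},\qquad F_\beta(w)=\int_0^wdv\,v^{\beta-1}e^{Q(w)-Q(v)} .$$

Writing $v=g-Q'(v)$ in $F_2$, we find

$$F_2(w)-1=-e^{Q(w)}+gF_1(w)=O\big((1+w)^{-1}\big).\tag{2.4}$$

The initial term in $\Phi_t[g\sqrt t]$ is $O(t^{-\mu})$. The noise term equals $T_c\int\nu\,x^{-1}F_2(2x\sqrt t)$. By dominated convergence,

$$\Phi_t[g\sqrt t]=1+cT_c\,(2\sqrt t)^{-p}\big[J(g)+o(1)\big],\qquad J(g)=\int_0^\infty dw\,w^{p-1}\big[F_2(w)-1\big].\tag{2.5}$$

The function $J$ is continuous and strictly increasing, with $J(0)<0$ and $J(\infty)=\infty$. It therefore has a unique root $g_d>0$. Comparison with $g\sqrt t$, for $g$ slightly above and slightly below $g_d$, proves that

$$\lim_{t\to\infty}\frac{\rho(t)}{\sqrt t}=g_d .\tag{2.6}$$

The equation $J(g_d)=0$ is the double-integral condition quoted in [1], where the factor $x^4$ multiplying the amplitude should read $x^2$. In appendix A we carry out both integrations. The condition becomes

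$$\operatorname{Im}\Big[e^{i\pi d/4}\,D_{-2}(-ig_d)\,D_{d/2-2}(ig_d)\Big]=0,\tag{2.7}$$

where $D_\zeta$ is Weber's parabolic cylinder function. From now on $g=g_d$.

We also need a bound which is uniform in both times. Restart the dynamics at any time $u$ and compare with $(g+1)\sqrt{t-u}$. By (2.5), the noise term alone exceeds $1$ for $t-u>t_0$, with $t_0$ independent of $u$. The initial term is non-negative. Since $\mathfrak z\le x_m$, the comparison principle gives

$$\rho(t)-\rho(u)\le x_mt_0+(g+1)\sqrt{t-u}.$$

Consequently, for all $0\le u<t$ and $j\ge0$,

$$E(t,u)\lesssim e^{-x^2(t-u)},\qquad \int\nu\,x^jE(t,u)\lesssim(t-u)^{-\mu-j/2}.\tag{2.8}$$

### 2.2 Correlation and response of the order-parameter

From (2.1), the two-time response and correlator in Fourier space are $\omega E(t,s)^{1/2}$ and $E(t,s)^{1/2}\,\widehat C(s,\mathbf k)$. Rescale times by $\ell$ and wave vectors by $\ell^{-1/4}$. Equation (2.6) gives pointwise convergence as $\ell\to\infty$, and (2.8) gives an integrable majorant for $t>s$. With $G(t,s)=\exp[-k^4(t-s)+gk^2(\sqrt t-\sqrt s)]$, we obtain

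$$\begin{aligned}\ell^{(d+2)/4}R(\ell t,\ell s;\ell^{1/4}\mathbf r)&\to\int\frac{d\mathbf k}{(2\pi)^d}\,e^{i\mathbf k\cdot\mathbf r}\,k^2\,G(t,s),\\ \ell^{(d-2)/4}C(\ell t,\ell s;\ell^{1/4}\mathbf r)&\to2T_c\int\frac{d\mathbf k}{(2\pi)^d}\,e^{i\mathbf k\cdot\mathbf r}\,k^2\int_0^sdu\,G(t,u)G(s,u).\end{aligned}\tag{2.9}$$

These are the scaling forms of [1, 10], with $a=b=(d-2)/4$ and $\lambda_R=\lambda_C=d+2$. They are hereby proved for every bounded $C_0$.

## 3. The response of the energy

### 3.1 The linearised constraint

Let $e(t)=\int\nu\,x\widehat C$, which is twice the energy per spin above the ground state. For $T=T_c+\delta T(t)$ we write, to linear order,

$$\delta e(t)=\delta T(t)+\int_0^tds\,R_E(t,s)\,\delta T(s).\tag{3.1}$$

The first term is the regular part of the specific heat and does not contribute for $t>s$.

Dividing (2.2) by $2x$ and integrating gives the exact identity

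$$e=T+\mathfrak z-\partial_tY,\qquad Y=\int\nu\,\frac{\widehat C}{2x}.$$

If $\psi=\delta\rho$ is the linear variation of $\rho$, it follows that

$$\int_0^tdt'\,(\delta e-\delta T)=\psi(t)-\delta Y(t).\tag{3.2}$$

The function $\psi$ is fixed by linearising $\Phi_t[\rho]=1$:

$$K_0(t)\psi(t)+\int_0^tdu\,K(t,u)\big[\psi(t)-\psi(u)\big]=-\Sigma(t),\tag{3.3}$$

$$K_0=2\int\nu\,xC_0E(t,0),\qquad K=4T_c\int\nu\,x^2E(t,u),\qquad\Sigma=2\int_0^tdu\,\delta T(u)\int\nu\,xE(t,u).$$

Both $K_0$ and $K$ are positive.

### 3.2 The scaling limit

We take $\delta T(t)=\vartheta(t/\ell)$, where $\vartheta$ is smooth with compact support in $(t_1,\infty)$ and $t_1>0$. All limits below refer to $\ell\to\infty$ and are uniform for $t_1\le t\le t_2$, with $t_2$ arbitrary.

Two estimates will be used twice. First, (2.8) shows that for any Lipschitz function $\chi$

$$\int_0^{\ell t}du\,\big|\chi(t)-\chi(u/\ell)\big|\int\nu\,xE(\ell t,u)\lesssim\ell^{1/2-\mu}\to0 .\tag{3.4}$$

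Second, the unperturbed constraint gives

$$2T_c\int_0^{\ell t}du\int\nu\,xE(\ell t,u)=1-O(\ell^{-\mu}).\tag{3.5}$$

Together they imply $\Sigma(\ell t)\to\vartheta(t)/T_c$.

Set $\psi_\ell(t)=\ell^{-\mu}\psi(\ell t)$. Then (3.3) reads $\mathcal L_\ell\psi_\ell=-\Sigma(\ell t)$, where $\mathcal L_\ell$ is the operator on the left of (3.3) with the coefficients $\ell^\mu K_0(\ell t)$ and $K_\ell(t,u)=\ell^{1+\mu}K(\ell t,\ell u)$. By (2.8), the first coefficient is $O(\ell^{-1/2})$ and $K_\ell\lesssim(t-u)^{-1-\mu}$. By (2.6), uniformly for $t-u$ bounded away from zero,

$$K_\ell\to K_*(t,u)=4cT_c\int_0^\infty dx\,x^{p+2}\,e^{-2x^2(t-u)+2gx(\sqrt t-\sqrt u)} .$$

Because $\mu<1$, every Lipschitz function $\chi$ therefore satisfies

$$\mathcal L_\ell\chi\to\mathcal L_*\chi:=\int_0^tdu\,K_*(t,u)\big[\chi(t)-\chi(u)\big].$$

The limiting operator is diagonal on powers. Substituting $u=\xi^2t$ and $x=w/(2\sqrt t)$, we find $\mathcal L_*t^\gamma=2^{-p}cT_c\,\Lambda(\gamma)\,t^{\gamma-\mu}$ for $\operatorname{Re}\gamma>0$, where

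$$\begin{aligned}\Lambda(\gamma)&=\int_0^1d\xi\,\big(1-\xi^{2\gamma}\big)\,\xi\,q(\xi),\\ q(\xi)&=\int_0^\infty dw\,w^{p+2}e^{Q(w)-Q(\xi w)}=(1-\xi^2)^{-1-\mu}A\Big(p+3,\,g\sqrt{\tfrac{1-\xi}{1+\xi}}\Big).\end{aligned}\tag{3.6}$$

Since $q>0$, we have $\operatorname{Re}\Lambda(\gamma)\ge\Lambda(\operatorname{Re}\gamma)>0$ for $\operatorname{Re}\gamma>0$. Hence

$$\psi_*(t)=-\kappa\int_{1-i\infty}^{1+i\infty}\frac{d\gamma}{2\pi i}\,\frac{t^\gamma}{\Lambda(\gamma)}\int_0^\infty ds\,s^{\mu-\gamma-1}\vartheta(s),\qquad\kappa=\frac{2^p}{cT_c^2},\tag{3.7}$$

is smooth and solves $\mathcal L_*\psi_*=-\vartheta/T_c$. Moving the contour to the right shows that $\psi_*$ vanishes for $t\le t_1$.

We now show that $\psi_\ell\to\psi_*$. The difference $\chi_\ell=\psi_\ell-\psi_*$ vanishes on $[0,t_1]$, and $\mathcal L_\ell\chi_\ell\to0$ by the above. At a point $t$ where $|\chi_\ell|$ attains its maximum over $[0,t_2]$, all contributions to $\mathcal L_\ell\chi_\ell$ have the same sign. Thus

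$$|\mathcal L_\ell\chi_\ell(t)|\ge|\chi_\ell(t)|\int_0^{t_1/2}du\,K_\ell(t,u).$$

The last integral is bounded away from zero for large $\ell$. Therefore $\chi_\ell\to0$ uniformly.

It remains to control $\delta Y$. From (2.3),

$$\delta Y(t)=\psi(t)\int\nu\,C_0E(t,0)+2T_c\int_0^tdu\,\big[\psi(t)-\psi(u)\big]\int\nu\,xE(t,u)+\int_0^tdu\,\delta T(u)\int\nu\,E(t,u).$$

At time $\ell t$, the first term is $O(1)$ and the third is $O(\ell^{1-\mu})$, by (2.8). In the second we insert $\psi=\ell^\mu(\psi_*+\chi_\ell)$ and use (3.4) for $\psi_*$ and (3.5) for $\chi_\ell$. This term is then $o(\ell^\mu)$. Since $\mu>1/2$, we conclude from (3.2) that

$$\lim_{\ell\to\infty}\ \ell^{-d/4}\int_0^{\ell t}dt'\,\big(\delta e-\delta T\big)=\psi_*(t).\tag{3.8}$$

### 3.3 The scaling function

Differentiating (3.7) gives

$$\psi_*'(t)=\int_0^\infty ds\,s^{d/4-2}f_E(t/s)\,\vartheta(s),\tag{3.9}$$

with $f_E$ as in (1.2). Equations (3.8) and (3.9) are the precise meaning of the scaling form (1.2): it holds in the sense of distributions, that is for every smooth temperature pulse. We shall see that $f_E$ is a smooth function for $y>1$.

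The integral (3.6) is evaluated in appendix A, with the result

$$\begin{aligned}\Lambda(\gamma)&=\sqrt{\frac\pi2}\;\frac{W(\gamma)-W(0)}{\sin(\pi d/2)},\\ W(\gamma)&=\Gamma(2\gamma+2)\sum_\pm e^{\pm i\pi d/4}\,D_{-2\gamma-2}(\mp ig)\,D_{d/2-1-2\gamma}(\pm ig).\end{aligned}\tag{3.10}$$

Apart from the factor $\kappa$, the scaling function depends on $d$ alone.

## 4. Ageing exponents and local scale-invariance

### 4.1 General remarks

We need four properties of $\Lambda$.

**(a)** By (3.6), $\operatorname{Re}\Lambda>0$ for $\operatorname{Re}\gamma\ge0$, except at the simple zero $\gamma=0$. Also, $\Lambda<0$ for $-1<\gamma<0$.

**(b)** Let $X$ be a Gaussian variable with mean $g$ and variance $1$. Then $e^{-Q(v)}=\langle e^{-vX}\rangle$, so that for $|\xi|<1$

$$q(\xi)=\sum_{n\ge0}\frac{(-\xi)^n}{n!}\,\langle X^n\rangle\,A(p+3+n,g).$$

All these coefficients are non-zero, because $g>0$. Hence $\Lambda$ is meromorphic, with simple poles exactly at $\gamma=-1-n/2$, $n=0,1,2,\dots$

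**(c)** With $\xi=e^{-\tau/2}$ we have

$$\Lambda(\gamma)=\int_0^\infty d\tau\,(1-e^{-\gamma\tau})\,\Pi(\tau),\qquad \Pi(\tau)=\tfrac12e^{-\tau}(1-e^{-\tau})^{-1-\mu}A\Big(p+3,\,g\sqrt{\tanh(\tau/4)}\Big).$$

Near $\tau=0$, the function $\tau^{1+\mu}\Pi$ is analytic in $\sqrt\tau$. It begins with $\frac12A_0+\frac g4A_1\sqrt\tau$, where $A_j=A(p+3+j,0)$.

Split $\Pi$ with a smooth cut-off. By (b), the part away from $\tau=0$ contributes a constant plus a term decaying faster than any power of $|\operatorname{Im}\gamma|$. For the part near $\tau=0$, apply the standard expansion of Fourier integrals with an algebraic end-point singularity [14] to the derivatives of $\Lambda$. Uniformly in every vertical strip, as $|\operatorname{Im}\gamma|\to\infty$,

$$\Lambda(\gamma)=\Lambda_0\gamma^\mu\Big[1+\Lambda_1\gamma^{-1/2}+O(|\gamma|^{-\mu})\Big],\qquad\Lambda_0=-\frac{A_0\Gamma(-\mu)}2,\qquad\Lambda_1=\frac{gA_1\Gamma(\frac12-\mu)}{2A_0\Gamma(-\mu)} .\tag{4.1}$$

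Both constants are positive, and the expansion may be differentiated any number of times. In particular, each vertical strip contains only finitely many zeros.

**(d)** The total number of zeros is infinite. By (3.10) and appendix A, the function $\Lambda(\gamma)/[\gamma\,\Gamma(2\gamma+2)]$ is entire of order at most one. By (a) and (b), its zeros are the non-vanishing zeros of $\Lambda$. If there were finitely many, Hadamard's theorem would make it a polynomial times an exponential. This is impossible, because $0<\Lambda(\gamma)\le\gamma\Lambda(1)$ for real $\gamma\ge1$, so that the function decays faster than any exponential there.

### 4.2 The limit $y\to\infty$

For $y>1$ we integrate (1.2) by parts in $\gamma$. By (4.1), two such steps make the integral absolutely convergent, and further steps show that $f_E$ is smooth. The contour can then be moved to any line $\operatorname{Re}\gamma=-B$ which is free of zeros:

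$$f_E(y)=-\kappa\sum_{-B<\operatorname{Re}\gamma_j<0}\ \operatorname*{Res}_{\gamma=\gamma_j}\frac{\gamma\,y^{\gamma-1}}{\Lambda(\gamma)}+O(y^{-1-B}).\tag{4.2}$$

The sum runs over the zeros $\gamma_j$ of $\Lambda$. Each residue is $y^{\gamma_j-1}$ times a non-zero polynomial in $\ln y$. By (c) and (d), there is a zero $\gamma_1\neq0$ with largest real part, and it controls the decay.

**The case $2<d\le3$.** We prove in appendix B that $\Lambda$ has no negative real zero. The leading zeros therefore come in complex-conjugate pairs. Let $m+1$ be their highest multiplicity. Then

$$f_E(y)=y^{\operatorname{Re}\gamma_1-1}(\ln y)^m\big[\mathcal T(\ln y)+o(1)\big],\tag{4.3}$$

where $\mathcal T$ is a real trigonometric sum which is not identically zero and has no constant term. Such a sum is almost periodic with mean zero, so $\limsup\mathcal T>0>\liminf\mathcal T$. Hence **$f_E$ changes sign infinitely often**.

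For orientation, a rough evaluation by hand at $d=3$ gives $g\approx1.0$ and a pair of zeros near $-1.3\pm0.5\,i$. These values are estimates only, and nothing here depends on them.

**The case $d=4-\varepsilon$.** In appendix C we prove that, for small $\varepsilon$, the zero $\gamma_1$ is real, simple and the only leading one. Thus

$$f_E(y)\sim y^{\gamma_1-1},\qquad\gamma_1=-1-\frac\varepsilon4-\frac{3\pi-2}{32}\,\varepsilon^2+O(\varepsilon^3).\tag{4.4}$$

In model A, the energy response found in [11] is the equilibrium power of $t-s$, multiplied at large $t/s$ by $(t/s)^{-1+2\theta}$. Transposing this to model B, with $\theta=0$, would give $f_E\sim y^{d/4-3}$, that is $\gamma_1=-1-\varepsilon/4$. This is correct to first order in $\varepsilon$, but fails at second order. For $d\le3$, no real exponent describes the decay.

The new exponents also affect the order-parameter. A temperature pulse changes the logarithm of its Fourier-space response by $\omega(\mathbf k)[\psi(t)-\psi(s)]$, and $\psi$ has the scaling limit (3.7).

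### 4.3 The limit $y\to1$ and comparison with local scale-invariance

In its general form, which allows time-dependent amplitudes between observables and quasiprimary operators, LSI predicts for a response at zero wave vector [5]

$$f_{\rm LSI}(y)=\text{const}\cdot y^{\alpha_1}(y-1)^{\alpha_2},\tag{4.5}$$

with free exponents $\alpha_1,\alpha_2$. The $z=4$ theory of [1] gives the special case $\alpha_1=0$, because its gauge transformation acts trivially on the zero mode.

For $2<d\le3$, (4.5) is already excluded by (4.3). To cover all dimensions, we use (4.1) in the form

$$\frac{\gamma}{\Lambda(\gamma)}=\frac1{\Lambda_0}\Big[\gamma^{1-\mu}-\Lambda_1\gamma^{1/2-\mu}+O(|\gamma|^{1-2\mu})\Big].$$

For $\tau=\ln y>0$, the inverse Laplace transform of $\gamma^{-\zeta}$ is $\tau^{\zeta-1}/\Gamma(\zeta)$. The remainder contributes $O(\tau^{2\mu-2})$. This is seen by splitting its integral at $|\gamma|=1/\tau$ and integrating the outer part by parts. Therefore, as $y\to1$,

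$$f_E(y)=f_0\,(y-1)^{d/4-2}\Big[1+f_1\sqrt{y-1}+O\big((y-1)^{d/4}\big)\Big],\tag{4.6}$$

$$f_0=-\frac{\kappa}{\Lambda_0\Gamma(\mu-1)}>0,\qquad f_1=-\frac{\Lambda_1\Gamma(\mu-1)}{\Gamma(\mu-\frac12)}>0 .$$

In (4.5), the corrections to the leading power are integer powers of $y-1$. Since $f_1\ne0$, **no choice of exponents reproduces $f_E$, for any $2<d<4$.** The coefficient $f_1$ is proportional to $g$. The obstruction thus comes from the same time-dependent multiplier which, for the order-parameter, can be gauged away.

## 5. Conclusion

We have extended the exact solution of the critical conserved spherical model from the magnetic to the thermal scaling field, and derived both from the microscopic equation of motion. Table 1 collects the results. As in [1], the scaling limit is taken before $t/s\to\infty$. The order of these limits matters already for the spin correlator [10].

| Response | Scaling form | Behaviour for $y\to\infty$ | LSI |
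|---|---|---|---|
| order-parameter (local) | $s^{-(d+2)/4}f_R(y)$ | $y^{-(d+2)/4}$ | holds [1] |
| energy (uniform), $d$ near 4 | $s^{d/4-2}f_E(y)$ | $y^{\gamma_1-1}$, eq. (4.4) | fails |
| energy (uniform), $2<d\le3$ | $s^{d/4-2}f_E(y)$ | oscillates in $\ln y$, eq. (4.3) | fails |

*Table 1. Two-time responses of the conserved spherical model at $T_c$.*

The conservation law fixes the ageing exponents of the order-parameter, but leaves room for a new one in the energy. That exponent is complex in three dimensions. Complex exponents are usually associated with discrete scale-invariance, for instance on hierarchical structures [15]. Here they arise in a pure, translation-invariant ferromagnet, from the memory kernel of the constraint.

Deviations from LSI were known for non-conserved dynamics from higher orders of the $\varepsilon$-expansion, see [2, 5]. The present one is exact, and it occurs in a model where LSI holds exactly for the order-parameter.

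We have not located the change from a real to a complex $\gamma_1$ within $3<d<4$. The energy correlator, and the fate of the oscillations in the O($n$) model at finite $n$, also remain open.

## Appendix A. Calculation of an integral

In this appendix $g$ is any real number. With $\sigma=\alpha+\beta$, consider

$$I(\alpha,\beta)=\int_0^\infty dw\,w^{\alpha-1}F_\beta(w)=\int_0^1d\xi\,\xi^{\beta-1}(1-\xi^2)^{-\sigma/2}A\Big(\sigma,\,g\sqrt{\tfrac{1-\xi}{1+\xi}}\Big).\tag{A1}$$

It converges for $\operatorname{Re}\beta>0$ and $0<\operatorname{Re}\sigma<2$. Let $\mathcal N=\sqrt{2\pi}\,e^{g^2/2}$, and introduce the Gaussian moments

$$m_\pm(\zeta)=\big\langle(X\pm i0)^\zeta\big\rangle=\frac1{\mathcal N}\int_{\mathbb R\pm i}dw\,w^\zeta e^{Q(w)} .$$

They are entire in $\zeta$ and bounded by $\exp O(|\zeta|\ln|\zeta|)$, hence of order at most one. For $0<\beta<1$, average the identity

$$\Gamma(\beta)(X-i0)^{-\beta}=e^{i\pi\beta/2}\int_0^\infty dt\,t^{\beta-1}e^{-itX}$$

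over $X$. Using the integral representation of Weber's function [16] and continuing analytically, we get

$$\Gamma(\beta)\,m_-(-\beta)=e^{i\pi\beta/2}\int_0^\infty dt\,t^{\beta-1}e^{-t^2/2-igt},\qquad m_\pm(\zeta)=e^{\pm i\pi\zeta/2}e^{-g^2/4}D_\zeta(\mp ig).\tag{A2}$$

Take $\alpha,\beta>0$ with $\sigma<2$, and continue $F_\beta$ into the upper half-plane. By (A2), $\int_0^{i\infty}dv\,v^{\beta-1}e^{-Q(v)}=\Gamma(\beta)m_-(-\beta)$. Integrating along $v=w+it$ therefore gives

$$F_\beta(w)-\Gamma(\beta)m_-(-\beta)\,e^{Q(w)}=-i\int_0^\infty dt\,(w+it)^{\beta-1}e^{i(w-g)t-t^2/2}.$$

One integration by parts shows that this is $O(|w|^{\beta-2})$ at infinity, uniformly for $\operatorname{Im}w\ge0$. By Cauchy's theorem, its product with $w^{\alpha-1}$ integrates to zero along $\mathbb R+i0$.

On the negative axis, $F_\beta(e^{i\pi}w)$ equals $e^{i\pi\beta}F_\beta(w)$ with $g$ replaced by $-g$. Let $I^-$ denote the real integral (A1) at $-g$. We obtain

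$$I-e^{i\pi\sigma}I^-=\mathcal N\,\Gamma(\beta)\,m_-(-\beta)\,m_+(\alpha-1).$$

Multiplying by $e^{-i\pi\sigma}$ and taking imaginary parts eliminates $I^-$:

$$\begin{aligned}I(\alpha,\beta)&=\frac{\mathcal N\,\Gamma(\beta)}{\sin\pi\sigma}\operatorname{Im}\Big[e^{i\pi\sigma}m_+(-\beta)\,m_-(\alpha-1)\Big]\\&=\frac{\sqrt{2\pi}\,\Gamma(\beta)}{\sin\pi\sigma}\operatorname{Re}\Big[e^{i\pi\sigma/2}D_{-\beta}(-ig)\,D_{\alpha-1}(ig)\Big].\end{aligned}\tag{A3}$$

Written as a sum over the two signs of $i$, this continues $I$ meromorphically in $\alpha$ and $\beta$.

For $-2<\alpha<0$ we have

$$I(\alpha,2)=\int_0^1dw\,w^{\alpha-1}F_2+\int_1^\infty dw\,w^{\alpha-1}(F_2-1)-\frac1\alpha .$$

By (2.4) the right-hand side extends to $0<\alpha<1$, and at $\alpha=p$ it equals $J(g)$. Hence $J(g)=I(p,2)$, which proves (2.7).

Finally, by the second form of (A1), the difference $I(\sigma-2,2)-I(\sigma-\beta,\beta)$ is given by an integral that converges for $0<\operatorname{Re}\sigma<4$. At $\sigma=p+3$ and $\beta=2\gamma+2$ this integral is (3.6). Thus

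$$\Lambda(\gamma)=I(p+1,2)-I(p+1-2\gamma,\,2\gamma+2),\tag{A4}$$

which is (3.10).

## Appendix B. Absence of negative real zeros for $2<d\le3$

For $\zeta>-1$ define

$$P(\zeta)=\frac{A(\zeta+1,g)}{\mathcal N},\qquad\varrho(\zeta)=\frac{A(\zeta+1,-g)}{A(\zeta+1,g)},\qquad\text{so that}\quad m_\pm(\zeta)=P(\zeta)\big[1+e^{\pm i\pi\zeta}\varrho(\zeta)\big].$$

The moments $P$ are log-convex in $\zeta$ and obey $P(\zeta+2)=gP(\zeta+1)+(\zeta+1)P(\zeta)$. The ratio $\varrho$ is the average of $e^{-2gw}$ with weight $w^\zeta e^{Q(w)}$ on $w>0$. It decreases with both $\zeta$ and $g$.

By (A2), $m_+(-2)=-(U+iV)$, where

$$U=\int_0^\infty dt\,t\,e^{-t^2/2}\cos gt\ge1-g^2,\qquad V=\sqrt{\pi/2}\;g\,e^{-g^2/2}<0.761 .$$

Moreover, $U$ is the derivative of Dawson's integral at $g/\sqrt2$. Its minimum is $-0.2847\ldots$, attained at the inflection point of that integral [16, §7.1].

Put $\eta=V/\sin\pi p$. For all $0<p<1$, (A3) turns $J(g)=0$ into

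$$-U=\eta\,\big[\cos\pi p-\varrho(p-1)\big].\tag{B1}$$

Set $\gamma=-1-n/2$, with $n>0$ not an integer. Inserting (A3) and (B1) into (A4), we find

$$-\frac{\Lambda}{\mathcal NP(p)}=\eta\,\big[\varrho(p-1)+\varrho(p)\big]+\Gamma(-n)\,\frac{P(n)P(n+p+2)}{P(p)}\;\mathcal B(n),\tag{B2}$$

$$\mathcal B(n)=1+\frac{\varrho(n)\sin\pi(n+p)-\varrho(n+p+2)\sin\pi n}{\sin\pi p}.$$

By (a) and (b) of section 4.1, it suffices to show that for $p\le\frac12$ the second term of (B2) is larger in modulus than the first.

**A bound on $\varrho(p-1)$.** By (2.4), $J(g)=-A(p,g)+gI(p,1)$. The substitution $\xi=(1-v^2)/(1+v^2)$ in (A1) gives

$$J(g)=-A(p,g)+g\int_0^1dv\,\Omega(v)\,A(p+1,gv),\qquad\Omega(v)=2^{1-p}v^{-p}(1+v^2)^{p-1}.\tag{B3}$$

The weight $\Omega$ decreases with $v$, while $A(p+1,gv)$ increases. Its total mass is the Beta function $c_p=\frac12B\big(\frac12,\frac{1-p}2\big)$, which increases with $p$. Chebyshev's integral inequality and $J(g)=0$ yield $A(p,g)\le c_p[A(p,g)-A(p,0)]$. Hence

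$$\varrho(p-1)<\frac{A(p,0)}{A(p,g)}\le1-\frac1{c_p}.$$

Since $c_{1/2}=2.622\ldots$ and $c_{1/4}=1.927\ldots$, we have $\varrho(p-1)<0.62$ for $p\le\frac12$ and $\varrho(p-1)<0.482$ for $p\le\frac14$.

**A bound on $g$.** For $p\le\frac12$, (B1) gives

$$\frac UV<\frac{0.62-\cos\pi p}{\sin\pi p}\le0.62 .$$

Thus $1-g^2<0.62\times0.761$, and so $g>0.72$. At $g=0.72$, tables of the normal distribution give $P(0)=0.7642\ldots$ and $P(1)=0.8581\ldots$. In general $P(0)\varrho(0)=1-P(0)$ and $P(1)\varrho(1)=P(1)-g$. Both $P(0)$ and $P(1)/P(0)$ increase with $g$. Therefore

$$\varrho(0)<0.31,\qquad\varrho(1)<0.161,\qquad\frac{P(1)}{P(0)}>1,\qquad\frac{P(1)^2}{P(0)}>0.95 .$$

**The first term of (B2).** We distinguish two ranges.

- For $\frac14\le p\le\frac12$ we have $1/\sin\pi p\le\sqrt2$. Hence $\eta<1.08$ and $\varrho(1)/\sin\pi p<0.23$.
- For $p\le\frac14$ the bracket in (B1) exceeds $0.225$. Hence $U<0$, which implies $g>1$, and $\eta<0.285/0.225<1.27$. The standard bound on Mills' ratio gives $P(1)\varrho(1)\le V/[\pi g(1+g^2)]$. With $P(1)\ge g$, this yields $\varrho(1)/\sin\pi p\le\eta/2\pi<0.23$.

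In both ranges the first term of (B2) is less than $1.01$, since $1.08\,(0.62+0.31)<1.01$ and $1.27\,(0.482+0.31)<1.01$.

**The second term of (B2).** For $n>1$ we have $\mathcal B\ge1-2\varrho(1)/\sin\pi p>0.54$. For $0<n<1$ we use $\sin\pi(n+p)\ge-\sin\pi p$ and obtain $\mathcal B\ge1-\varrho(0)-\varrho(1)/\sin\pi p>0.46$.

Next, $|\Gamma(-n)|\ge\pi/\Gamma(n+1)$. Let

$$H(n)=\frac{P(n)P(n+p+2)}{P(p)\,\Gamma(n+1)}.$$

By log-convexity and the recursion for $P$,

$$\frac{H(n+1)}{H(n)}\ge\frac{P(n+2)}{(n+1)P(n)}\ge1 .$$

So it is enough to bound $H$ on $0\le n\le1$, where $\Gamma(n+1)\le1$. There, log-convexity gives

$$H(n)\ge\frac{P(n)P(n+2)}{P(0)}\ge\frac{P(n+1)^2}{P(0)}\ge P(0)\Big(\frac{P(1)}{P(0)}\Big)^{2n+2}>0.95 .$$

The second term of (B2) therefore exceeds $\pi\times0.95\times0.46>1.37$ in modulus. As $1.37>1.01$, the function $\Lambda$ has no negative real zero.

## Appendix C. The leading zero near four dimensions

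Let $\delta=1-\mu=\varepsilon/4$ be small, so that $p=1-2\delta$. In (B3), $c_p\ge1/(2\delta)$ and $A(p+1,gv)\ge A(p+1,0)$. Thus $J$ is already positive at a fixed multiple of $\delta$, and $g=O(\delta)$. Equation (B1) then gives

$$g=\sqrt{2\pi}\,\delta+O(\delta^2).$$

Write $q=A_0(1-\xi^2)^{-1-\mu}+q_1$. By (3.6), $|q_1|\lesssim\delta(1-\xi)^{-3/2}$ on $[0,1)$, and $|q_1(\xi)-q_1(0)|\lesssim\delta\,\xi$ on $[0,\frac12]$. Also

$$\frac{q_1(0)}{A_0}=\frac{gA_1}{A_0}+O(\delta^2)=\frac{3\pi}2\,\delta+O(\delta^2),$$

because $A(4,0)=2$ and $A(5,0)=3\sqrt{\pi/2}$.

The first part of $q$ leads to a Beta integral. In the second part we extract the pole at $\gamma=-1$, and use $|1-\xi^{2\gamma}|\lesssim\min\{1,|\gamma|(1-\xi)\}$ on $[\frac12,1]$. Uniformly in the strip $-\frac54\le\operatorname{Re}\gamma\le1$, this gives

$$\frac{2\mu\,\Lambda(\gamma)}{A_0\Gamma(\delta)}=\frac{\Gamma(\gamma+1)}{\Gamma(\gamma+\delta)}-\frac1{\Gamma(\delta)}-\frac{\frac{3\pi}2\delta^2+O(\delta^3)}{\gamma+1}+O\Big(\delta^2(1+|\gamma|)^{1/2}\Big).\tag{C1}$$

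Multiply (C1) by $(\gamma+1)\,\Gamma(\gamma+2+\delta)/\Gamma(\gamma+2)$. The ratio of Gamma functions is analytic and zero-free in the strip, and its modulus is comparable to $(2+|\gamma|)^\delta$. The right-hand side becomes

$$(\gamma+\delta)(\gamma+1+\delta)+O\Big((2+|\gamma|)^\delta\big[\delta^2+\delta\,|\gamma+1|\,(1+|\gamma|)^{1/2}\big]\Big).$$

For a large constant $M$ and small $\delta$, the quadratic term dominates everywhere in the strip except inside the discs $|\gamma|<M\delta$ and $|\gamma+1+\delta|<M\delta^2$. By Rouché's theorem, each disc contains exactly one zero. The first is $\gamma=0$. The second is $\gamma_1$, and it is real because the zeros are symmetric under complex conjugation.

Finally, insert $\gamma_1=-1-\delta+r$, with $r=O(\delta^2)$, into (C1). This gives

$$\frac r\delta-\delta+\frac{3\pi}2\,\delta=O(\delta^2).$$

Hence $r=-\big(\frac{3\pi}2-1\big)\delta^2+O(\delta^3)$, which is (4.4).

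## References

[1] F. Baumann and M. Henkel, *Kinetics of phase-separation in the critical spherical model and local scale-invariance*, J. Stat. Mech. P01012 (2007), cond-mat/0611652.

[2] P. Calabrese and A. Gambassi, J. Phys. A **38**, R133 (2005).

[3] H.K. Janssen, B. Schaub and B. Schmittmann, Z. Phys. B **73**, 539 (1989).

[4] M. Henkel, Nucl. Phys. B **641**, 405 (2002).

[5] M. Henkel, T. Enss and M. Pleimling, J. Phys. A **39**, L589 (2006).

[6] M. Henkel, *Physical ageing from generalised time-translation-invariance*, arXiv:2504.16857.

[7] J.G. Kissner, PhD thesis, University of Manchester (1992), as quoted in [1].

[8] A. Coniglio, P. Ruggiero and M. Zannetti, Phys. Rev. E **50**, 1046 (1994).

[9] S.N. Majumdar and D.A. Huse, Phys. Rev. E **52**, 270 (1995).

[10] C. Sire, Phys. Rev. Lett. **93**, 130602 (2004).

[11] P. Calabrese and A. Gambassi, J. Stat. Mech. P07013 (2004).

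[12] A. Annibale and P. Sollich, J. Phys. A **39**, 2853 (2006).

[13] Y. Luchko, J. Math. Anal. Appl. **351**, 218 (2009).

[14] A. Erdélyi, *Asymptotic Expansions* (Dover, 1956), §2.8.

[15] D. Sornette, Phys. Rep. **297**, 239 (1998).

[16] M. Abramowitz and I.A. Stegun, *Handbook of Mathematical Functions* (Dover, 1965), chapters 7, 19 and 26.
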